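\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{Sharp threshold and minimal flux of nonlinear supratransmission
in Bragg media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kerr Bragg mirror driven inside its gap is expected to lose total reflection
once the incident amplitude $A$ exceeds the peak amplitude $A_s$ of the
standing gap soliton. This criterion rests on stationary solutions and on
simulations. We derive from the coupled mode equations an exact balance, valid
for arbitrary time-dependent fields, and prove with it that: i) a
semi-infinite medium has an evanescent solution, of any time dependence, if
and only if $A\le A_s$, and above $A_s$ every solution grows at least at an
explicit rate, ii) in a finite medium the frequency-weighted transmission of
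every solution obeys an optimal lower bound, independent of the length, iii)
in the band edge limit an initially dark medium transmits at least the
fraction $\frac32(A^2-A_s^2)$ of the incident energy, iv) in the same limit a
long medium, illuminated slowly, stays opaque for every $A<A_s$.
\end{abstract}
\maketitle

\paragraph*{Introduction.}

Intense light can cross a Kerr grating at a frequency where weak light is
reflected. The effect was found in 1979 in the stationary coupled mode
equations \cite{winful} and was connected with gap solitons in 1987
\cite{chen}. These solitons were written in closed form in 1989
\cite{christo,aceves}, and their generation inside the gap was observed in
1998 \cite{taverner}.

In 2003 Leon and Spire \cite{ls} interpreted the switching as {\em nonlinear
supratransmission} \cite{geniet}. They noticed that the tail of a standing
soliton can match the incident wave only up to an amplitude $A_s$, and their
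simulations showed solitons being emitted beyond it. For related models, such
thresholds have been explained by an instability of the evanescent wave
\cite{leon} and by a saddle-node bifurcation \cite{susanto}, and computed when
no explicit soliton is available \cite{anghel}. For gratings, Pelinovsky and
Scheel analyzed the spectral stability of stationary states \cite{ps}, and
global well-posedness on the half-line is proved in \cite{bbz}. For the driven
nonlinear Schr\"odinger equation, the admissible boundary values have been
studied assuming an asymptotically periodic response \cite{bks,lf}.

The disappearance of one stationary state does not, however, imply
transmission. Gratings have self-pulsing and chaotic regimes \cite{cooper},
and one of these might continue to reflect all the light above $A_s$. Nor does
the matching argument say how much must be transmitted.

We address both questions with no assumption on the time dependence. One
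combination of the known conserved densities has a flux at the input face
equal to $\frac32A^2(A^2-A_s^2)$ {\em plus two squares}, whatever the
reflected wave. This identity, formula \eqref{squares}, gives the bounds
\eqref{grow1}, \eqref{grow2}, \eqref{sumrule} and \eqref{poly} throughout the
gap, and the two-sided switching law \eqref{above}, \eqref{below} at its edge.

\paragraph*{The model and its evanescent solution.}

In the units of \cite{ls}, and with $D_\pm=\partial_t\pm\partial_z$, the
forward and backward envelopes obey
\begin{align}
D_+e&=iF,\quad F=f+(\tfrac12|e|^2+|f|^2)e,\nonumber\\
D_-f&=i\big[e+(\tfrac12|f|^2+|e|^2)f\big].\label{sys}
\end{align}
The medium has length $L\le\infty$, and we impose
\begin{equation}\label{bc}
e(0,t)=A\exp(-i\Omega t)\ \ (t\ge t_0),\quad f(L,t)=0,
\end{equation}
with $A>0$ and $|\Omega|<1$. The second condition is dropped if $L=\infty$.
Unless specified, the initial data and the input before $t_0$ are arbitrary.

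By a solution we mean a $C^2$ solution which is continuous in $t$ with values
in $H^1(0,L)$. Smooth compatible data produce one for all times, since the
inequalities
\begin{equation}\label{mod}
\big|D_+|e|\big|\le|f|,\qquad \big|D_-|f|\big|\le|e|
\end{equation}
prevent blow-up. The intensity $n=|e|^2+|f|^2$ and the current
$j=|e|^2-|f|^2$ satisfy
\begin{equation}\label{cons}
n_t+j_z=0,\qquad j_t+n_z=-4\im(\bar ef),
\end{equation}
and $Q(t)=\int_0^Ln\,dz$ is the stored energy.

Put $\Omega=\cos q$ with $0<q<\pi$, and $\lambda=\sin q$. The standing soliton
\cite{aceves} has
\begin{equation}\label{sol}
|e|^2=|f|^2=\frac{2\lambda^2/3}{\cosh^2\lambda(z-z_0)-\sin^2(q/2)} .
\end{equation}
Its position and phase can be adjusted to \eqref{bc}, for $L=\infty$, exactly
when $A\le A_s$, where
\begin{equation}\label{As}
A_s^2=\tfrac83\sin^2(q/2)=\tfrac43(1-\Omega).
\end{equation}
This is the threshold proposed in \cite{ls}. We call any solution on the
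half-line {\em evanescent} if $n(z,t)\le n_0(z)$ for all $t\ge t_0$, with
$n_0$ bounded and integrable.

\paragraph*{Balance at the input face.}

The Hamiltonian of \eqref{sys} has no sign. Its flux at $z=0$ contains the
unknown frequency of the reflected wave, and so does the flux of momentum.
That frequency cancels in their sum, which we now construct. Let
\begin{gather*}
g=D_-e,\qquad m=\re(i\bar eg),\\
w=\re(\bar ef)+\tfrac14(|f|^4-|e|^4).
\end{gather*}
Since $D_+g=iD_-F$, we have
\begin{align*}
D_+m={}&\re(\bar Fg-\bar eD_-F)\\
={}&D_-\re(\bar ef)-2\re(\bar eD_-f)\\
&-\tfrac14D_-|e|^4-|e|^2D_-|f|^2 .
\end{align*}
The second equation in \eqref{sys} gives
$$2\re(\bar eD_-f)=-(\tfrac12|f|^2+|e|^2)D_-|f|^2,$$
and therefore $D_+m=D_-w$. We add the first law in \eqref{cons}, multiplied by
the constant $\mu=\frac32A^2-1$, to obtain
\begin{equation}\label{law}
k_t+\Pi_z=0,
\end{equation}
where $k=m-w+\mu n$ and $\Pi=m+w+\mu j$. Using $g=iF-2e_z=2e_t-iF$, these read
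\begin{align}
k&=2\im(\bar ee_z)+\tfrac32A^2n-|e+f|^2-V,\label{k}\\
\Pi&=2\re(i\bar ee_t)+2\re(\bar ef)+V+\mu j,\label{Pi}
\end{align}
with $V=\frac14(|e|^4+|f|^4)+|e|^2|f|^2\ge0$.

At $z=0$ and $t\ge t_0$ we have $\re(i\bar ee_t)=\Omega A^2$ and
$|f|^2=A^2-j$, hence
\begin{align*}
2\re(\bar ef)&=|e+f|^2-2A^2+j,\\
V&=\tfrac32A^4-\tfrac32A^2j+\tfrac14j^2 .
\end{align*}
The choice of $\mu$ removes the terms linear in $j$, and leaves
\begin{equation}\label{squares}
\begin{split}
\Pi(0,t)&=G+|e+f|^2+\tfrac14j^2,\\
G&=\tfrac32A^2(A^2-A_s^2).
\end{split}
\end{equation}
Thus for $A>A_s$ no reflected wave can cancel the incoming flux.

We shall also use \eqref{law} along the light rays $t=s+z$. It can be written
$D_+\Pi=-Y_t$, where $Y=k-\Pi=2\mu|f|^2-2w$ contains no derivative and obeys
$|Y|\le(1+2|\mu|)(n+n^2)$. For finite $Z\le L$, integration gives
\begin{multline}\label{ray}
\int_{t_0}^t\big[\Pi(0,s)-\Pi(Z,s+Z)\big]ds\\
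=\Big[\int_0^ZY(z,s+z)\,dz\Big]_{s=t_0}^{s=t}.
\end{multline}

The amount of light met by a ray is measured by
\begin{equation}
N(s)=\int_0^L(n+n^2)(z,s+z)\,dz\in[0,\infty].
\end{equation}
It controls the derivative contained in $\Pi$. Indeed $g$ obeys an ordinary
differential equation along the ray (a device used for the outgoing wave in
\cite{bbz}),
$$D_+g=i\big[ng+\tfrac12e^2\bar g+D_-f+eD_-|f|^2\big].$$
The first term only rotates $g$. The last two are together bounded by
$n^{1/2}+2n^{3/2}\le n^{1/2}+n+n^2$. Gronwall's lemma then gives, with
$N=N(s)$,
\begin{equation}\label{g}
|g(z,s+z)|\le\big(|g(0,s)|+\sqrt{zN}+N\big)\exp(N/2).
\end{equation}

\paragraph*{Threshold in a semi-infinite medium.}

{\em For $L=\infty$ and $A>A_s$, every solution satisfies, for all $t\ge t_0$,}
\begin{gather}
2\im\int_0^\infty\bar ee_z\,dz+\tfrac32A^2Q\ \ge\ Gt-C,\label{grow1}\\
\sup_{t_0\le s\le t}N(s)\ \ge\ \frac{G\,(t-t_0)}{2+4|\mu|}.\label{grow2}
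\end{gather}
Only the constant $C$ depends on the solution.

To prove \eqref{grow1}, integrate \eqref{law} over $[0,Z]\times[t_0,t]$. As
$\Pi$ is integrable on $[0,\infty)\times[t_0,t]$, the flux through $z=Z$ tends
to zero along a sequence $Z\to\infty$. By \eqref{squares}, $\int k\,dz$
increases at a rate at least $G$. We conclude by discarding the two negative
terms in \eqref{k}.

To prove \eqref{grow2} we may suppose the supremum finite. The function
$$\Phi(Z)=\int_{t_0}^t(n+n^2)(Z,s+Z)\,ds$$
is then integrable, so $Z\Phi(Z)\to0$ along a sequence $Z\to\infty$. From
$|\Pi|\le n^{1/2}|g|+C(n+n^2)$ and \eqref{g} we get, at fixed $t$,
$$\int_{t_0}^t|\Pi(Z,s+Z)|\,ds\le C(1+\sqrt Z)\sqrt{\Phi}+C\Phi ,$$
which tends to zero along that sequence. In the limit, the left side of
\eqref{ray} is at least $G(t-t_0)$. Its right side is at most
$(2+4|\mu|)\sup N$, and \eqref{grow2} follows.

By \eqref{grow1} the squared $H^1$ norm grows at least linearly, which
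excludes every bounded regime, periodic or chaotic. An evanescent solution has
bounded $N$, so \eqref{grow2} and \eqref{sol} show that {\em an evanescent
solution exists if and only if $A\le A_s$}.

\paragraph*{Transmission through a finite medium.}

For $L<\infty$ we first show that every solution is bounded. Fix $t\ge t_0$,
put $d=2L+1$, and define
$$B(z)=\int_{t+L-z}^{t+L+1+z}n(z,t')\,dt' .$$
The second law in \eqref{cons} and $|j|\le n$ give $B'\ge-2B$. Hence
$\int_0^LB\,dz\le cB(L)$ with $c=\frac12\exp(2L)$. Moreover
$dQ/dt\le A^2-|e(L,t)|^2$, so that
\begin{align*}
B(L)&\le Q(t)-Q(t+d)+A^2d,\\
Q(t+d)&\le A^2d+\int_{t+L}^{t+L+1}\!Q\,dt'\le A^2d+cB(L).
\end{align*}
Thus $Q(t+d)\le\frac c{1+c}Q(t)+A^2d$, and $Q$ is bounded. Following Delgado
\cite{delgado}, we integrate the first law in \eqref{cons} over the triangle
lying below a forward or a backward ray. For $s\ge t_0$ this gives
\begin{align*}
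2\int_0^L|f(z,s+z)|^2dz&\le Q(s),\\
2\int_0^L|e(z,s+L-z)|^2dz&\le Q(s)+A^2L .
\end{align*}
Integrating \eqref{mod} along the same rays now bounds $e$ and $f$ uniformly
in time.

Let $e_L(s)=e(L,s+L)$ be the output, and let $\langle\cdot\rangle$ be the mean
over $t_0\le s\le t$. Define the reflection and transmission factors, the mean
output frequency $\omega_T$ and the mean output intensity $I_T$ by
\begin{align*}
A^2\rho&=\langle|f(0,s)|^2\rangle,&
A^2\tau&=\langle|e_L|^2\rangle,\\
A^2\tau\,\omega_T&=\langle\re(i\bar e_Le_L')\rangle,&
A^2\tau\,I_T&=\langle|e_L|^4\rangle .
\end{align*}
Boundedness implies $\rho+\tau=1+O(1/t)$. By \eqref{ray} with $Z=L$ it also
implies
\begin{equation}\label{mean}
\langle\Pi(L,s+L)\rangle=\langle\Pi(0,s)\rangle+O(1/t).
\end{equation}
By \eqref{Pi} the left side is $A^2\tau(2\omega_T+\frac14I_T+\mu)$. On the
right we use \eqref{squares} and the Cauchy--Schwarz inequality, which gives
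$\langle|e+f|^2\rangle\ge A^2(1-\sqrt\rho)^2$ and
$\langle j^2\rangle\ge A^4(1-\rho)^2$. Therefore {\em every solution, for
every finite $L$, obeys}
\begin{multline}\label{sumrule}
\tau\,\big(2\omega_T+\tfrac14I_T+\mu\big)\ \ge\ \tfrac32(A^2-A_s^2)\\
+(1-\sqrt\rho)^2+\tfrac14A^2(1-\rho)^2-O(1/t).
\end{multline}
The length enters only the transient $O(1/t)$. Above $A_s$, an output of
bounded mean frequency and intensity thus carries a fraction of the incident
energy which does not decay with $L$.

There is also a bound on $\tau$ which does not involve the output spectrum.
Let $A>A_s$, $M=\limsup_{s\to\infty}N(s)$ and $\Lambda=\sqrt{1+L}\,\exp M$. In
this argument constants depend only on $A$ and $\Omega$, and $j$ means
$j(0,s)$. At the input $|g|\le2A+|F|\le C(1+|j|)$, so \eqref{g} gives
$|g(L,s+L)|\le C\Lambda(1+|j|)$ for large $s$. As $w\le0$ at the output,
\begin{align*}
\Pi(L,s+L)&\le|e_L||g|+|\mu||e_L|^2\\
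&\le\tfrac12G+\tfrac14j^2+C\Lambda^2|e_L|^2 .
\end{align*}
Inserting this and \eqref{squares} in \eqref{mean}, we find
\begin{equation}\label{poly}
\liminf_{t\to\infty}\tau\ \ge\ \frac{\exp(-2M)}{C\,(1+L)} .
\end{equation}
Above $A_s$, then, $\tau$ could be exponentially small in $L$ only if the
light met by a ray grew in proportion to $L$.

\paragraph*{Optimality of the bounds.}

We compare with the stationary states of \cite{winful}. For such a state put
$J=|e_L|^2>0$, $y=|f|^2$, $\zeta=L-z$ and $b(r)=\Omega+\frac34r$. The constancy
of $j$ and $\Pi$ gives $|e|^2=y+J$ and $\re(\bar ef)=-y\,b(y+J)$. Since
$y_\zeta=2\im(\bar ef)$,
\begin{equation}\label{stat}
y_\zeta^2=4y\big[y+J-y\,b(y+J)^2\big],
\end{equation}
with $y\sim J\zeta^2$ near the output. Write $b_0=b(A^2)$, which exceeds $1$
exactly when $A>A_s$.

For $A>A_s$ choose $J=A^2(1-b_0^{-2})$. As $b>-1$, the bracket vanishes only
where the increasing function $b(y+J)$ meets the decreasing function
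$\sqrt{1+J/y}$. This simple zero is $y=A^2/b_0^2$, so $y(\zeta)$ is periodic.
If $L$ is an odd multiple of the half period, then $|e|=A$ and
$\re(\bar ef)=-|e||f|$ at the input. Hence {\em \eqref{sumrule} is an equality
for arbitrarily long media}, with $\rho=(\Omega+\frac34A^2)^{-2}$.

For $A<A_s$ let $\kappa^2=1-\max(\Omega^2,b_0^2)>0$. As long as $y+J\le A^2$,
$$4y(J+\kappa^2y)\le y_\zeta^2\le4y(J+y).$$
The distance at which $y+J$ reaches $A^2$ is continuous in $J$. It tends to
$0$ as $J\to A^2$ and to $\infty$ as $J\to0$, so it equals $L$ for some $J$.
The lower inequality gives $y\ge J\sinh^2\kappa\zeta$, that is
\begin{equation}\label{small}
\tau\le1/\cosh^2(\kappa L).
\end{equation}

This state can be reached from the dark, by the exchange of $z$ and $t$
familiar in control theory \cite{li}. Multiply its output by a smooth function
equal to $0$ for $t\le L+1$ and to $1$ for $t\ge L+2$. Keep $f(L,t)=0$ and
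solve \eqref{sys} from $z=L$ to $z=0$, which \eqref{mod} permits. By finite
speed of propagation the solution vanishes at $t=0$, and it coincides with the
stationary state for $t\ge t_0=2L+2$. Thus no positive bound independent of
$L$ holds below $A_s$, even among initially dark media.

\paragraph*{Switching near the band edge.}

Close to $\Omega=1$ we can eliminate $\omega_T$ and $I_T$, and also treat an
ordinary slow switch-on below threshold. Set
$$\Omega=1-2\epsilon^2,\quad x=2\epsilon z,\quad\theta=2\epsilon^2t,\quad
L=\ell/(2\epsilon),$$
so that $A_s^2=\frac83\epsilon^2$ and $\ell$ is asymptotically the length in
penetration depths. The medium is dark at $t=0$ and receives
\begin{equation}\label{ramp}
e(0,t)=A_s\,a(\theta)\exp(-i\Omega t),\quad a=\alpha\,\chi(\nu\theta).
\end{equation}
Here $\alpha=A/A_s$ and $\nu>0$. The smooth function $\chi$ takes values in
$[0,1]$, vanishes near $0$, and equals $1$ on $[1,\infty)$. Let $\tau_S$ be
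the ratio of $\int|e(L,t)|^2dt$ to $\int|e(0,t)|^2dt$, both taken over
$0\le\theta\le S$.

{\em If $\alpha>1$, then for all $\ell$ and $\nu$,}
\begin{equation}\label{above}
\liminf_{S\to\infty}\,\liminf_{\epsilon\to0}\frac{\tau_S}{4\epsilon^2}
\ \ge\ \alpha^2-1 .
\end{equation}
{\em If $\alpha<1$, there are positive $\nu_0$ and $C$, depending on $\alpha$,
$\ell$ and $\chi$, such that for $\nu\le\nu_0$,}
\begin{equation}\label{below}
\limsup_{S\to\infty}\,\lim_{\epsilon\to0}\frac{\tau_S}{4\epsilon^2}
\le\frac{1-\alpha^2}{\sinh^2(\ell\sqrt{1-\alpha^2})}+C\nu .
\end{equation}
Note that $4\epsilon^2(\alpha^2-1)=\frac32(A^2-A_s^2)$. The next three
sections prove these statements. A dot denotes $d/d\theta$, and $\|\cdot\|$ is
the norm of $L^2(0,\ell)$. We fix a smooth real function $\xi(x)$ equal to $1$
near $x=0$ and to $0$ near $x=\ell$.

\paragraph*{The Schr\"odinger limit.}

The formal band edge reduction is classical \cite{sipe}. We need it with
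convergence of the output trace. The limit problem is
\begin{gather}
iu_\theta+u_{xx}-u+2|u|^2u=0,\label{nls}\\
u(0,\theta)=a,\quad u(\ell,\theta)=0,\quad u(x,0)=0.\nonumber
\end{gather}
By Theorem 1.2 of \cite{bsz}, compatible $H^2$ initial data and smooth
boundary data give a unique local solution, continuous in $H^2$ and hence
$C^1$ in $L^2$, on a time interval depending only on their norms. Let
$\theta_*\le\infty$ be the maximal time. The solution continues as long as $u$
is bounded, because the $L^2$ estimate for time differences of $u-a\xi$ then
bounds $\|u_\theta\|$, and with it $\|u_{xx}\|$.

Write $(e,f)=A_s\exp(-i\Omega t)(E_+,E_-)$. Then \eqref{sys} becomes
\begin{gather}
i\partial_\theta E_\pm\pm\frac i\epsilon\partial_xE_\pm
+\frac{E_++E_-}{2\epsilon^2}+R_\pm=0,\label{scaled}\\
R_\pm=(\tfrac23|E_\pm|^2+\tfrac43|E_\mp|^2-1)E_\pm .\nonumber
\end{gather}
With $E_\pm=\pm U+\epsilon W$, the difference and the sum are
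\begin{gather}
iU_\theta+iW_x+\tfrac12(R_+-R_-)=0,\label{U}\\
W+iU_x=-\tfrac\epsilon2\big[i(E_++E_-)_\theta+R_++R_-\big].\label{W}
\end{gather}
Fix $S<\theta_*$. We work on the largest initial subinterval of $[0,S]$ on
which $|E_\pm|\le1+\max_{\theta\le S}\|u\|_\infty$. Constants below are
independent of $\epsilon$.

The functions $\Psi_\pm=E_\pm\mp a\xi+i\epsilon a\xi'$ vanish near $\theta=0$
and satisfy $\Psi_+(0,\theta)=\Psi_-(\ell,\theta)=0$. They solve
\eqref{scaled} with $R_\pm$ replaced by
$$R_\pm\pm a\xi''\pm i\dot a\xi+\epsilon\dot a\xi' .$$
Differentiate this equation in $\theta$ and take the $L^2$ balance. The
coupling term is symmetric and drops out, and the boundary terms are
nonpositive. Thus
$\frac d{d\theta}\|\Psi_\theta\|^2\le C(1+\|\Psi_\theta\|^2)$, whence
$\|\partial_\theta E_\pm\|\le C$. Equations \eqref{U} and \eqref{W} now give
$\|W_x\|\le C$ and $\|W+iU_x\|\le C\epsilon$. As $U$ is bounded, so is the
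mean of $W$. Hence $W$ and $U$ are bounded in $H^1$.

The errors $\delta=U-u$ and $r=W+iu_x$ are then bounded in $H^1$. We have
$\delta=O(\epsilon)$ at both ends, and
$$\|r+i\delta_x\|\le C\epsilon,\qquad
|\delta_\theta+r_x|\le C(|\delta|+\epsilon).$$
Integrating by parts and using
$\re(\bar\delta_xr)=\re[\bar\delta_x(r+i\delta_x)]$, we find
$\frac d{d\theta}\|\delta\|^2\le C(\|\delta\|^2+\epsilon)$. So
$\|\delta\|\le C\epsilon^{1/2}$, and another integration by parts gives
$$\|r\|^2\le C\epsilon+\Big|\int_0^\ell\bar r\,\delta_x\,dx\Big|
\le C\epsilon^{1/2}.$$
By interpolation with the $H^1$ bounds, $\delta$ and $r$ tend to zero
uniformly. For small $\epsilon$ the assumed bound on $E_\pm$ is therefore
never reached, and the estimates hold on all of $[0,S]$.

At the output $E_-=0$, so $E_+=2\epsilon W$. Writing
$\beta_0=|u_x(0,\theta)|$ and $\beta_\ell=|u_x(\ell,\theta)|$, we conclude
that for $S<\theta_*$
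\begin{equation}\label{limit}
\lim_{\epsilon\to0}\frac1{4\epsilon^2}\int_0^S|E_+(\ell,\theta)|^2d\theta
=\int_0^S\beta_\ell^2\,d\theta .
\end{equation}
Dividing by $\int_0^Sa^2d\theta$ gives the limit of $\tau_S/4\epsilon^2$.

\paragraph*{Transmitted energy above threshold.}

With $p=\im(\bar uu_x)$, equation \eqref{nls} has the conservation laws
$(|u|^2)_\theta+2p_x=0$ and $p_\theta+\sigma_x=0$, where
\begin{align}
\sigma&=2|u_x|^2-|u|^4-\tfrac12(|u|^2)_{xx}\nonumber\\
&=|u_x|^2+\re(i\bar uu_\theta)-|u|^2+|u|^4 .\label{sigma}
\end{align}
Let ${\cal M}=\|u\|^2$, ${\cal P}=\int p\,dx$ and
${\cal H}=\int(|u_x|^2+|u|^2-|u|^4)\,dx$. The standard balances for $H^2$
solutions \cite{carroll,bsz} give
\begin{gather}
|\dot{\cal M}|\le2\alpha\beta_0,\qquad
|\dot{\cal H}|\le2|\dot a|\beta_0,\label{MH}\\
\dot{\cal P}=\beta_0^2+a^4-a^2-\beta_\ell^2 .\label{P}
\end{gather}

Suppose first that $\theta_*<\infty$. We claim that
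$\int_0^{\theta_*}\beta_\ell^2\,d\theta=\infty$. Otherwise we argue as on the
half-line \cite{carroll}. Choose $0<\Delta<\theta_*$ with
$8\alpha^2\Delta<1$, and put
$v^2=\int_{\theta_*-\Delta}^\theta\beta_0^2\,d\theta'$. By \eqref{MH},
${\cal M}\le C+2\alpha\sqrt\Delta\,v$ and ${\cal H}\le C(1+v)$. Since
$u(\ell)=0$, we have $\|u\|_\infty^2\le2\|u\|\|u_x\|$, which implies
$$\|u_x\|^2\le2{\cal H}+4{\cal M}^3,\qquad
{\cal P}^2\le2{\cal MH}+4{\cal M}^4 .$$
Then \eqref{P} yields
$$v^2\le C+{\cal P}\le C(1+v)+8\alpha^2\Delta\,v^2 .$$
So $v$ is bounded, $u$ is bounded, and the solution continues past $\theta_*$,
a contradiction. Transmitted energy increases with time, so by \eqref{limit}
the inner limit in \eqref{above} is infinite for $S\ge\theta_*$.

Now let $\theta_*=\infty$. The moment $X=\int x|u|^2dx$ vanishes near
$\theta=0$ and satisfies
$$\dot X=2{\cal P},\qquad 0\le X\le2\alpha\ell\int_0^\theta\beta_0\,d\theta' .$$
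Take $\psi\in C^2[0,1]$ with $0<\psi\le1$ on $[0,1)$ and $\psi(s)=(1-s)^2$
near $s=1$. Put $\psi_S(\theta)=\psi(\theta/S)$. Then
$\int_\theta^S|\ddot\psi_S|\,d\theta'\le C\sqrt{\psi_S(\theta)}/S$, with $C$
independent of $S$. Two integrations by parts and Fubini's theorem give
\begin{align*}
\int_0^S\psi_S\dot{\cal P}\,d\theta
&=\frac12\int_0^S\ddot\psi_SX\,d\theta
\le\frac CS\int_0^S\sqrt{\psi_S}\,\beta_0\,d\theta\\
&\le\int_0^S\psi_S\beta_0^2\,d\theta+\frac{C^2}{4S}.
\end{align*}
When this is inserted in \eqref{P}, the unknown $\beta_0$ cancels:
$$\int_0^S\beta_\ell^2\,d\theta\ge\int_0^S\psi_S(a^4-a^2)\,d\theta
-\frac{C^2}{4S}.$$
By \eqref{limit}, the left side of \eqref{above} is at least
$(\alpha^2-1)\int_0^1\psi\,ds$. This integral can be taken arbitrarily close
to $1$, which proves \eqref{above}.

\paragraph*{Opacity below threshold.}

For $0<a\le\alpha<1$, equation \eqref{nls} has a decreasing stationary
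solution $\phi$ with $\phi(0)=a$ and $\phi(\ell)=0$. It is given by
$\phi_x^2=h^2+\phi^2-\phi^4$, where $h>0$ is the unique root of
$$\ell=\int_0^a\frac{dy}{\sqrt{h^2+y^2-y^4}} .$$
From $y^2-y^4\ge(1-\alpha^2)y^2$ we get
\begin{equation}\label{h}
h^2\le\frac{a^2(1-\alpha^2)}{\sinh^2(\ell\sqrt{1-\alpha^2})} .
\end{equation}
The branch extends continuously to $\phi=0$ at $a=0$.

The operator $-\partial_x^2+1-6\phi^2$ annihilates $-\phi_x$, which for $a>0$
is strictly positive on $[0,\ell]$. Pairing $-\phi_x$ with the Dirichlet
ground state shows that the lowest eigenvalue is positive, as it also is for
$a=0$. By the implicit function theorem $\phi$ is smooth in $a$. By
compactness the operator is coercive on $H^1_0$, uniformly for
$0\le a\le\alpha$, and so is the larger operator $-\partial_x^2+1-2\phi^2$.

Let $\phi$ follow $a(\theta)$, and write $u=\phi+\eta$ with
$\eta=\eta_1+i\eta_2\in H_0^1$. Then \eqref{nls} is the Hamiltonian equation
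$i\eta_\theta=\delta{\cal F}/\delta\bar\eta$ for
\begin{multline*}
{\cal F}=\int_0^\ell\big[|\eta_x|^2+(1-6\phi^2)\eta_1^2+(1-2\phi^2)\eta_2^2\\
-4\phi\eta_1|\eta|^2-|\eta|^4-2\phi_\theta\eta_2\big]dx .
\end{multline*}
Only the explicit time dependence contributes to $\dot{\cal F}$. We have
$\phi_\theta=O(\nu)$ and $\phi_{\theta\theta}=O(\nu^2)$. While
$\|\eta\|_{H^1}$ stays below a small fixed number, it follows that
\begin{align*}
\|\eta\|_{H^1}^2+\nu^2&\le C({\cal F}+C\nu^2),\\
|\dot{\cal F}|&\le C\nu\,(\|\eta\|_{H^1}^2+\nu^2),
\end{align*}
and $\dot{\cal F}=0$ for $\theta\ge1/\nu$. Since $\eta=0$ initially,
Gronwall's lemma on $[0,1/\nu]$ gives $\|\eta\|_{H^1}\le C\nu$. For small
$\nu$ the smallness assumption therefore persists, so $\theta_*=\infty$ and
the bound holds for all $\theta$.

Finally, multiplying $p_\theta+\sigma_x=0$ by $1-\xi$ gives
$$\beta_\ell^2=-\int_0^\ell\xi'\sigma\,dx
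-\frac d{d\theta}\int_0^\ell(1-\xi)\,p\,dx .$$
By the first form of \eqref{sigma} and two integrations by parts, the first
term is a locally Lipschitz function of $u\in H^1$. It equals $h^2$ at
$u=\phi$, where also $p=0$. Hence
$$\int_0^S\beta_\ell^2\,d\theta\le\int_0^Sh^2d\theta+C\nu(S+1).$$
Together with \eqref{limit} and \eqref{h}, this proves \eqref{below}.

\paragraph*{Conclusion.}

The amplitude $A_s$, obtained in \cite{ls} from one family of stationary
solutions, is the exact limit of evanescence for all solutions and all gap
frequencies. Beyond it the beam forces into the medium a flux of at least
$\frac32A^2(A^2-A_s^2)$. A semi-infinite medium must accumulate this flux, and
a finite one must emit it at the far end.

In the band edge limit this becomes a switching law for the transmitted energy
itself. The estimate \eqref{below} covers in particular the range
$A_s/\sqrt2<A<A_s$, where a nonlinear shift of the gap would predict
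transparency. It thus proves, in that limit, the failure of the shift
criterion found numerically in \cite{ls}.

Some questions remain open. Away from the edge, \eqref{sumrule} does not
exclude a weak output with a very large frequency shift or peak intensity, and
we have not shown that the states \eqref{small} are stable. Nor do the bounds
determine the shape of the transmitted light, for which the evidence of
soliton trains remains numerical and experimental \cite{ls,taverner}.

\end{document}
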